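\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{nosep,label=\textup{(\roman*)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{A Sharp Random Van der Waerden Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $r\ge2$ and $q_1\ge\dotsb\ge q_r\ge3$. Consider the property that every $r$-coloring of the $p$-random subset of $\{1,\dotsc,n\}$ has, for some $i$, a $q_i$-term arithmetic progression in color $i$. Zohar located the threshold for this property up to a constant factor and asked whether it is sharp. We prove that it is sharp for all $r$ and all $q_1,\dotsc,q_r$. Sharpness was previously known only for equal lengths, and only with the interval replaced by the cyclic group $\mathbb{Z}_n$. The proof combines Bourgain's criterion with the container method and makes no use of symmetry.
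\end{abstract}

\section{Introduction}

For a set $Z$ of integers, write $Z\to(q_1,\dotsc,q_r)$ if, however $Z$ is colored with the colors $1,\dotsc,r$, some color $i$ contains an arithmetic progression of length $q_i$ (a $q_i$-AP). Van der Waerden's theorem \cite{VDW} says that $[n]=\{1,\dotsc,n\}$ has this property once $n$ is large. We study the same property for the random set $[n]_p$, which contains each element of $[n]$ independently with probability $p$.

R\"odl and Ruci\'nski \cite{RR95,RR97} found the order of the threshold when all the lengths are equal, and Zohar \cite{Zohar} found it for arbitrary lengths. The 1-statement below also follows from work of Aigner-Horev and Person \cite{AP} on Rado systems; see Hancock and Treglown \cite{HT} for related 0-statements.

\begin{theorem}[R\"odl and Ruci\'nski; Zohar]\label{thm:weak}
For all $r\ge2$ and $q_1\ge\dotsb\ge q_r\ge3$ there are $c_0,c_1>0$ such that
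\[
\lim_{n\to\infty}\PP\big([n]_p\to(q_1,\dotsc,q_r)\big)=
\begin{cases}
1&\text{if }p\ge c_1\, n^{-\frac{q_2}{q_1(q_2-1)}},\\
0&\text{if }p\le c_0\, n^{-\frac{q_2}{q_1(q_2-1)}}.
\end{cases}
\]
\end{theorem}

Zohar asked whether this threshold is sharp. The known results concern equal lengths in the cyclic group $\mathbb{Z}_n$. There, sharpness was proved for two colors by Friedgut, H\`an, Person and Schacht \cite{FHPS}, and for any number of colors by Friedgut, Kuperwasser, Samotij and Schacht \cite{FKSS}. Both papers point out that their arguments need a transitive group of symmetries, which $[n]$ does not have. For asymmetric vertex-Ramsey properties of random graphs, see the recent paper of Hancock, Hyde and Kupperschmitt \cite{HHK}. To our knowledge, no case of the question was settled in $[n]$, and no case with unequal lengths was settled in either setting. We answer it in all cases.

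\begin{theorem}\label{thm:main}
For all $r\ge2$ and $q_1\ge\dotsb\ge q_r\ge3$ there is a function $c(n)$, with $c_0\le c(n)\le c_1$, such that for every $\epsilon>0$,
\[
\lim_{n\to\infty}\PP\big([n]_p\to(q_1,\dotsc,q_r)\big)=
\begin{cases}
1&\text{if }p\ge(1+\epsilon)\,c(n)\, n^{-\frac{q_2}{q_1(q_2-1)}},\\
0&\text{if }p\le(1-\epsilon)\,c(n)\, n^{-\frac{q_2}{q_1(q_2-1)}}.
\end{cases}
\]
\end{theorem}

As in \cite{FHPS,FKSS}, we do not prove that $c(n)$ converges. The corresponding problem for random $k$-SAT was solved only recently \cite{Carenini,OpenAI}, and we have not been able to adapt the solution to progressions.

The overall scheme of our proof comes from \cite{FHPS,FKSS}. If the threshold is not sharp, Bourgain's theorem gives a set $B$ of bounded size whose addition noticeably raises the probability of the property. One deduces that every proper coloring of $[n]_p$ forces the color of linearly many integers, and that the forced sets are captured by a small family. A slight increase of $p$ then destroys all proper colorings at once, which is a contradiction.

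In $\mathbb{Z}_n$, the linearly many forced elements come from the $n$ translates of $B$. Our main new step is to obtain them from a single set $B$. We delete the part of $[n]_p$ that is attached to $B$ and regard it as a random object, essentially independent of what remains. Its possible positions take over the role of the translates. When $q_1=q_2$, this part consists of the progressions through $B$. When $q_1>q_2$, it also includes the $q_1$-APs that meet them.

The paper is organized as follows. Section \ref{sec:prelim} collects the tools. Section \ref{sec:rigid} reduces Theorem \ref{thm:main} to a statement about a single set $B$. That statement is proved for $q_1=q_2$ in Section \ref{sec:sym} and for $q_1>q_2$ in Section \ref{sec:asym}.

\section{Preliminary results}\label{sec:prelim}

We fix $r$ and $q_1,\dotsc,q_r$, and put
\[
a=q_1,\qquad b=q_2,\qquad \alpha=\frac{b}{a(b-1)},\qquad N=n^{1-\frac1{b-1}}.
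\]
Unless stated otherwise, $n$ is large, $c_0n^{-\alpha}\le p\le c_1n^{-\alpha}$ and $Z=[n]_p$. All asymptotic statements are uniform over this range of $p$, in which
\begin{equation}\label{eq:scales}
n^2p^a=\Theta(N),\qquad p^{a(b-1)}=\Theta(n^{-b}),\qquad np^{a-1}=\Theta\big(n^{-\frac{a-b}{a(b-1)}}\big).
\end{equation}
All progressions lie in $[n]$. We constantly use that one integer lies in at most $qn$ of the $q$-APs, and that two distinct integers lie together in at most $q^2$ of them.

Our first tool is Bourgain's theorem from the appendix of \cite{Fri99}. We use the form recorded in \cite[Section 2]{FHPS}; see also \cite{Fri05} and \cite[Section 10.5]{OD}. It has no symmetry hypothesis.

\begin{theorem}[Bourgain]\label{thm:bourgain}
For all $C,\xi>0$ there are $K,\delta>0$ such that the following holds whenever $p=o(1)$ and $n$ is large. Let $\cA$ be an increasing family of subsets of $[n]$, and let $\mu(p)=\PP([n]_p\in\cA)$. Suppose that $\xi\le\mu(p)\le1-\xi$ and $p\mu'(p)\le C$. Then, with probability at least $\delta$, the set $[n]_p$ contains a member of
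\[
\big\{B\subset[n]:\ |B|\le K\text{ and }\PP([n]_p\cup B\in\cA)\ge\mu(p)+\delta\big\}.
\]
\end{theorem}

Next is the container theorem of Balogh, Morris and Samotij \cite{BMS} and of Saxton and Thomason \cite{ST}. Here $\Delta_\ell(H)$ is the largest number of edges of $H$ that contain a given set of $\ell$ vertices.

\begin{theorem}[Containers]\label{thm:containers}
For all $k\ge2$ and $C,\epsilon>0$ there is $D$ such that the following holds. Let $H$ be a nonempty $k$-uniform hypergraph on $v$ vertices, let $0<\tau<1$, and suppose that $\Delta_\ell(H)\le C\tau^{\ell-1}e(H)/v$ for all $\ell\in[k]$. Then there is a family of at most $\exp(D\tau v\log v)$ vertex sets, each spanning fewer than $\epsilon e(H)$ edges, such that every independent set lies in one of them.
\end{theorem}

\begin{theorem}[Szemer\'edi \cite{Sz}, Varnavides \cite{Var}]\label{thm:sz}
For fixed $q\ge3$ and $\beta>0$, every subset of $[n]$ of size at least $\beta n$ contains $\Omega(n^2)$ $q$-APs.
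\end{theorem}

The hypergraph of $q$-APs satisfies the hypothesis of Theorem \ref{thm:containers} with $\tau=n^{-1/(q-1)}$. The last two theorems therefore give the following.

\begin{corollary}\label{cor:apfree}
For fixed $q\ge3$ and $\beta>0$ there is a family of at most $\exp(O(n^{1-1/(q-1)}\log n))$ sets, each of size at most $\beta n$, such that every subset of $[n]$ with no $q$-AP lies in one of them.
\end{corollary}

We also need two standard tail bounds; see \cite[Chapter 2]{JLR}.

\begin{lemma}\label{lem:tails}
Let $R_1,\dotsc,R_h$ be nonempty subsets of $[n]$, not necessarily distinct, and let $0<p<1$. Let $X$ count the indices $i$ with $R_i\subset[n]_p$, and let $\lambda=\EE X$.
\begin{enumerate}
\item \textup{(Janson's inequality)} $\PP(X=0)\le\exp(-\lambda^2/(2\overline\Delta))$, where $\overline\Delta$ is the sum of $p^{|R_i\cup R_j|}$ over all $(i,j)$ with $R_i\cap R_j\neq\emptyset$, including $i=j$.
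\item If $|R_i|\le k$ for all $i$, and every integer lies in $R_i$ for at most $d$ indices $i$, then $\PP(X\ge kdx)\le(e\lambda/x)^x$ for every positive integer $x$.
\end{enumerate}
\end{lemma}

Part (ii) holds because, if $X\ge kdx$, a greedy choice finds $x$ pairwise disjoint sets $R_i$ inside $[n]_p$, and this has probability at most $\lambda^x/x!$.

The next inequality lets us separate a small piece of $Z$ from the rest. For every fixed $Y\subset[n]$ and every family $\cA$ of sets,
\begin{equation}\label{eq:remove}
\begin{split}
\PP(Y\subset Z,\ Z\setminus Y\in\cA)&=\Big(\frac p{1-p}\Big)^{|Y|}\PP(Z\cap Y=\emptyset,\ Z\in\cA)\\
&\le(2p)^{|Y|}\,\PP(Z\in\cA).
\end{split}
\end{equation}

The last lemma of this section is a variant of the argument in \cite{Fri99,AF} that handles random constraints one at a time.

\begin{lemma}\label{lem:tuples}
Let $\Gamma$ be a finite set, let $t\ge1$, and let $\emptyset\ne\cK\subset\Gamma^t$. There is a family of at most $t|\Gamma|^{t-1}$ subsets of $\Gamma$, each of size at least $|\cK|/(2t|\Gamma|^{t-1})$, with the following property. If $F\subset\Gamma$ contains an entry of every tuple in $\cK$, then $F$ contains a member of the family.
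\end{lemma}

\begin{proof}
Let $\theta=|\cK|/|\Gamma|^t$. For $x\in\Gamma^j$, let $d(x)$ be the proportion of the extensions of $x$ to a $t$-tuple that lie in $\cK$. Call $x$ \emph{heavy} if $d(x)\ge\theta(1-\frac j{2t})$. The empty sequence is heavy, and every heavy $t$-tuple lies in $\cK$. For a heavy $x$ of length $j<t$, let $D_x$ be the set of $y\in\Gamma$ such that $(x,y)$ is heavy. Then
\[
\theta\Big(1-\frac j{2t}\Big)\le d(x)\le\frac{|D_x|}{|\Gamma|}+\theta\Big(1-\frac{j+1}{2t}\Big),
\]
so $|D_x|\ge\theta|\Gamma|/(2t)$. The sets $D_x$ form the required family. Indeed, if $F$ contains none of them, we can build a heavy $t$-tuple entry by entry outside $F$.
\end{proof}

\section{Reduction to rigid sets}\label{sec:rigid}

In this section, we state our main technical result and deduce Theorem \ref{thm:main} from it.

A coloring with colors from $[r]$ is \emph{proper} if, for each $i$, no $q_i$-AP has color $i$. A set is \emph{Ramsey} if it has no proper coloring, and \emph{2-colorable} if it has a proper coloring that uses only the colors $1$ and $2$. Let $\mu(p)$ be the probability that $[n]_p$ is Ramsey. Let $s\ge2$ be the largest index with $q_s=b$. We call the colors $1,\dotsc,s$ \emph{major} and the other colors \emph{minor}.

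\begin{definition}
A \emph{link} of $v\in[n]$ is a set $E\setminus\{v\}$, where $E$ is a $b$-AP containing $v$. We write $\cL(S)$ for the set of all links of elements of $S$.

Let $\psi$ be a coloring of a subset of $[n]$, and let $v\in[n]$. A color $i$ is \emph{blocked} at $v$ if $\psi$ gives color $i$ to all elements of some link of $v$. We say that $\psi$ \emph{forces $v$ to $j$} if $q_j=a$ and every major color other than $j$ is blocked at $v$. We say that $\psi$ \emph{forces} $v$ if this holds for some $j$.
\end{definition}

If $\psi$ forces $v$ to $j$, then $q_i=b$ for every major color $i\neq j$. Hence a proper coloring that extends $\psi$ can give $v$ only the color $j$ or a minor color. Note also that $|\cL(S)|\le bn|S|$, and that
\begin{equation}\label{eq:links}
\text{every integer lies in at most $b^2|S|$ members of $\cL(S)$.}
\end{equation}

\begin{definition}
A set $U\subset[n]$ is \emph{$\beta$-rigid} if there is a family $\cX$ of at most $\exp(N/\log n)$ subsets of $[n]$, each of size at least $\beta n$, with the following property. For every proper coloring $\varphi$ of $U$ there are $X\in\cX$ and a color $j$ such that $\varphi$ forces every element of $X$ to $j$.
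\end{definition}

A superset of a $\beta$-rigid set is $\beta$-rigid, and every Ramsey set is $\beta$-rigid. The next theorem is proved in Sections \ref{sec:sym} and \ref{sec:asym}.

\begin{theorem}\label{thm:rigid}
For all $K,\delta>0$ there is $\beta>0$ such that, for large $n$, every 2-colorable $B\subset[n]$ with $|B|\le K$ satisfies
\[
\PP(Z\cup B\text{ is Ramsey and $Z$ is not $\beta$-rigid})\le\delta.
\]
\end{theorem}

To apply it, we show that a rigid set is close to being Ramsey, and that small subsets of $Z$ are 2-colorable.

\begin{lemma}\label{lem:sprinkle}
For fixed $\beta,\epsilon>0$, we have $\PP(Z\text{ is $\beta$-rigid})\le\mu((1+\epsilon)p)+o(1)$.
\end{lemma}

\begin{proof}
Let $W=[n]_{\epsilon p}$ be independent of $Z$. Then $Z\cup W$ is a random set of density at most $(1+\epsilon)p$. It therefore suffices to show that $U\cup W$ is a.a.s.\ Ramsey, uniformly over all $\beta$-rigid sets $U$. Fix such a set $U$ and its family $\cX$.

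For each minor color $i$, let $\cG_i$ be the family given by Corollary \ref{cor:apfree} for $q_i$ and $\beta/(2r)$. Since $q_i<b$, we have $|\cG_i|=e^{o(N)}$. Let $\cX'$ consist of all the sets
\[
X\setminus(G_{s+1}\cup\dotsb\cup G_r),\qquad X\in\cX,\quad G_i\in\cG_i.
\]
Then $|\cX'|\le e^{o(N)}$. Each $X'\in\cX'$ has at least $\beta n/2$ elements, so it contains $\Omega(n^2)$ $a$-APs by Theorem \ref{thm:sz}. We apply Janson's inequality to these progressions and to $W$. By \eqref{eq:scales},
\[
\lambda=\Omega(N)\qquad\text{and}\qquad\overline\Delta=O(n^2p^a+n^3p^{2a-1})=O(N).
\]
So $W\cap X'$ fails to contain an $a$-AP with probability $e^{-\Omega(N)}$. By the union bound, a.a.s.\ $W\cap X'$ contains an $a$-AP for every $X'\in\cX'$.

Suppose that this happens and that $\varphi$ is a proper coloring of $U\cup W$. Choose $X$ and $j$ for the restriction of $\varphi$ to $U$, and choose $G_i\in\cG_i$ containing $\varphi^{-1}(i)$ for each minor color $i$. For the resulting set $X'$, all elements of $W\cap X'$ have color $j$. Since $q_j=a$, this is a contradiction.
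\end{proof}

\begin{lemma}\label{lem:small}
For fixed $K$, a.a.s.\ every subset of $Z$ of size at most $K$ is 2-colorable.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:weak} for two colors, there is a constant $0<\rho<1$ such that $[n]_{\rho p}$ is a.a.s.\ 2-colorable. Generate $[n]_{\rho p}$ by keeping each element of $Z$ with probability $\rho$. A given subset of $Z$ of size at most $K$ survives with probability at least $\rho^K$. Hence the conclusion fails with probability at most $\rho^{-K}\cdot o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $n$, the polynomial $\mu$ increases strictly from $0$ to $1$ on $[0,1]$. Define $p_\xi$ by $\mu(p_\xi)=\xi$. For fixed $0<\xi<1$ and large $n$, Theorem \ref{thm:weak} gives $c_0n^{-\alpha}\le p_\xi\le c_1n^{-\alpha}$. We take $c(n)=n^\alpha p_{1/2}$. It suffices to prove that $p_{1-\xi}/p_\xi\to1$ for every $0<\xi<1/2$.

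Suppose instead that $p_{1-\xi}\ge e^\gamma p_\xi$ for some $\gamma>0$ and infinitely many $n$. For such $n$, let $x$ maximize $\mu(e^xp_\xi)-2x/\gamma$ over $[0,\gamma]$, and put $p=e^xp_\xi$. The maximum is positive, so $x\le\gamma/2$. Thus $\xi\le\mu(p)\le1-\xi$ and
\begin{equation}\label{eq:flat}
\mu(e^yp)\le\mu(p)+2y/\gamma\qquad\text{for }0\le y\le\gamma/2.
\end{equation}
In particular, $p\mu'(p)\le2/\gamma$. Theorem \ref{thm:bourgain} and Lemma \ref{lem:small} now give constants $K$ and $0<\delta<1$ and, when $n$ is large, a 2-colorable set $B$ with $|B|\le K$ and
\[
\PP(Z\cup B\text{ is Ramsey})\ge\mu(p)+\delta.
\]
By Theorem \ref{thm:rigid}, applied with $\delta/3$, there is a constant $\beta>0$ such that $Z$ is $\beta$-rigid with probability at least $\mu(p)+2\delta/3$. Put $y=\gamma\delta/6$. Lemma \ref{lem:sprinkle} gives $\mu(e^yp)\ge\mu(p)+2\delta/3-o(1)$, whereas \eqref{eq:flat} gives $\mu(e^yp)\le\mu(p)+\delta/3$. This is a contradiction.
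\end{proof}

For the rest of the paper, we fix $K$, $\delta$ and a 2-colorable set $B$ with $|B|\le K$. Implicit constants may depend on $K$, but not on $B$.

\section{The symmetric case}\label{sec:sym}

In this section, we prove Theorem \ref{thm:rigid} when $a=b$. Here $np^{b-1}=\Theta(1)$ and $N=\Theta(np)$. An integer is not forced exactly when at least two major colors are not blocked at it.

The plan is as follows. Let $Y$ be the union of the members of $\cL(B)$ that lie in $Z$. A probabilistic lemma describes the typical structure around $Y$. A deterministic lemma then shows that, if $Z\cup B$ is Ramsey, every proper coloring of $Z\setminus Y$ forces an element of $Y$. By \eqref{eq:remove}, the same must be true for many other possible positions of $Y$. Finally, we use containers to turn this into rigidity.

\begin{definition}
Let $U\subset[n]$ and $L\in\cL(B)$. The \emph{outer links} of $L$ in $U$ are the members of $\cL(L)$ that are contained in $U$. We denote their union by $I_U(L)$. Given a constant $T$, we say that $L$ is \emph{tame for $U$} if it has at most $T$ outer links and these are pairwise disjoint.
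\end{definition}

Whether a coloring of $U$ forces an element of $L$ depends only on its restriction to $I_U(L)$.

\begin{lemma}[The probabilistic lemma]\label{lem:symprob}
Let $L_1,\dotsc,L_t$ be the members of $\cL(B)$ that lie in $Z$, and let $Y$ be their union. There is a constant $T$ such that the following hold with probability at least $1-\delta/2$.
\begin{enumerate}
\item $Z$ is disjoint from $B$ and from every $b$-AP with at least two elements in $B$.
\item $t\le T$, and $L_1,\dotsc,L_t$ are pairwise disjoint.
\item No $b$-AP in $Z$ has two or more elements in $Y$.
\item Every $L_i$ is tame for $Z\setminus Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) asks $Z$ to avoid a set of size $O(1)$, so it holds a.a.s.

For (ii), we have $\EE t=O(np^{b-1})=O(1)$. By \eqref{eq:links}, there are $O(n)$ pairs of distinct intersecting members of $\cL(B)$. Each pair covers at least $b$ integers, so the expected number of such pairs in $Z$ is $O(np^b)=o(1)$.

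For (iii), let $E$ be a $b$-AP. There are $O(n)$ pairs $(L,E)$ with $L\in\cL(B)$ and $|E\cap L|\ge2$, and we expect $O(np^b)=o(1)$ of them in $Z$. In the remaining case, $E$ meets each of two disjoint links $L,L'\in\cL(B)$ in exactly one element. There are $O(n^2)$ such triples. As $b\ge3$, each covers at least $2b-1$ integers, so we expect $O(n^2p^{2b-1})=o(1)$ of them in $Z$.

For (iv), there are $O(n^2)$ pairs $(L,M)$ with $L\in\cL(B)$, $M\in\cL(L)$ and $M\cap L=\emptyset$. We expect $O(n^2p^{2b-2})=O(1)$ of them in $Z$. By \eqref{eq:links}, each pair extends in $O(1)$ ways by a link $M'\in\cL(L)\setminus\{M\}$ that meets $M$ and avoids $L$. We expect $O(n^2p^{2b-1})=o(1)$ of these triples in $Z$.

The lemma now follows from Markov's inequality, if $T$ is large enough.
\end{proof}

We fix this $T$. From now on, implicit constants in this section may depend on it.

\begin{lemma}[The deterministic lemma]\label{lem:symdet}
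Suppose that $Z$ satisfies \textup{(i)--(iii)} of Lemma \ref{lem:symprob}. If some proper coloring $\varphi$ of $Z\setminus Y$ forces no element of $Y$, then $Z\cup B$ is not Ramsey.
\end{lemma}

\begin{proof}
Color $B$ properly with the colors $1$ and $2$, and keep $\varphi$ on $Z\setminus Y$. At each element of $Y$, at least two major colors are not blocked by $\varphi$. The sets $L_i$ are disjoint and have at least two elements each. We can therefore give each element of $Y$ an unblocked major color in such a way that no $L_i$ is monochromatic.

The minor color classes have not changed. Suppose that a $b$-AP $E$ is monochromatic in a major color. It lies neither in $B$ nor in $Z\setminus Y$. If it meets $B$, then by (i) it contains some $L_i$, which is impossible. Otherwise, by (iii), it has exactly one element in $Y$. Its color is then blocked at that element, which is also impossible.
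\end{proof}

Before applying the container theorem we need bounds on degrees, similar to those in \cite{FHPS}.

\begin{lemma}\label{lem:regular}
There is a constant $C$ such that a.a.s.\ the set $U=Z$ has the following properties.
\begin{enumerate}
\item $|U|\le2np$.
\item Every integer lies in $I_U(L)$ for at most $C/p$ tame links $L$.
\item Every two distinct integers lie together in $I_U(L)$ for at most $C\log n$ tame links $L$.
\end{enumerate}
We call a set $U$ with these properties \emph{regular}.
\end{lemma}

\begin{proof}
Property (i) follows from Chebyshev's inequality. Below, $L$ ranges over $\cL(B)$, and $M,M'$ range over $\cL(L)$. We use the following observation:
\begin{equation}\label{eq:two}
\text{two distinct integers lie together in $M$ for only $O(1)$ pairs $(L,M)$.}
\end{equation}
Indeed, the two integers leave $O(1)$ choices for $M$ and for an element $v$ of which $M$ is a link. By \eqref{eq:links}, there are then $O(1)$ choices for $L\ni v$.

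For (ii), fix $u$. By \eqref{eq:links}, there are $O(n)$ pairs $(L,M)$ with $u\in M$. Associate with each pair the set $M\setminus\{u\}$, which has size $b-2\ge1$. By \eqref{eq:two}, every integer lies in $O(1)$ of these sets, counted with multiplicity. The expected number of them in $Z$ is $O(np^{b-2})=O(1/p)$. Apply Lemma \ref{lem:tails}(ii) with $x$ a large multiple of $1/p$. It shows that, with probability $1-o(1/n)$, only $O(1/p)$ of the sets lie in $Z$.

For (iii), fix $u\ne u'$. By \eqref{eq:two}, only $O(1)$ links $L$ have an outer link that contains both $u$ and $u'$. Every other tame $L$ with $u,u'\in I_Z(L)$ gives a triple $(L,M,M')$ with $u\in M$, $u'\in M'$, $M\cap M'=\emptyset$ and $M\cup M'\subset Z$. Consider all triples that satisfy the first three conditions. By \eqref{eq:links}, there are $O(n)$ of them. Associate with each the set $(M\cup M')\setminus\{u,u'\}$, which has size $2b-4\ge b-1$. By \eqref{eq:two} and \eqref{eq:links}, every integer lies in $O(1)$ of these sets, counted with multiplicity. The expected number of them in $Z$ is $O(np^{b-1})=O(1)$. Apply Lemma \ref{lem:tails}(ii) with $x=\lceil\log n\rceil$. It shows that, with probability $1-o(n^{-2})$, only $O(\log n)$ of the sets lie in $Z$.

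Union bounds over $u$ and over $(u,u')$ complete the proof.
\end{proof}

For $t\ge1$, let $\cK_t(U)$ be the set of tuples $(L_1,\dotsc,L_t)$ of links in $\cL(B)$, all tame for $U$, such that every proper coloring of $U$ forces an element of $L_1\cup\dotsb\cup L_t$.

\begin{lemma}\label{lem:symrigid}
For every $\theta>0$ there is $\beta>0$ such that the following holds for large $n$. If $U$ is regular and $|\cK_t(U)|\ge\theta n^t$ for some $1\le t\le T$, then $U$ is $\beta$-rigid.
\end{lemma}

\begin{proof}
In this proof, implicit constants may depend on $\theta$, and we write $I(L)$ for $I_U(L)$. Apply Lemma \ref{lem:tuples} to $\cK_t(U)$, with $\Gamma$ the set of tame links. We obtain $n^{O(1)}$ families $\cD$, each consisting of $\Omega(n)$ tame links. For every proper coloring $\varphi$ of $U$, one of these families has the property that $\varphi$ forces an element of each of its links.

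Fix one family $\cD$, and let $\Phi$ be the set of proper colorings of $U$ that force an element of every $L\in\cD$. We may assume that $\Phi\neq\emptyset$. It suffices to find $\exp(o(N/\log n))$ sets of size $\Omega(n)$ such that each $\varphi\in\Phi$ forces all elements of one of them to a common color.

Since $\Phi\ne\emptyset$, every $L\in\cD$ has an outer link, so $2\le|I(L)|\le bT$. By \eqref{eq:two}, any given set equals $I(L)$ for only $O(1)$ links $L\in\cD$. Hence there is a subfamily $\cD'\subset\cD$ of size $\Omega(n)$ for which the sets $I(L)$ are distinct and have a common size $m$.

Identify each coloring with its graph, a subset of $U\times[r]$. Let $H$ be the $m$-uniform hypergraph on $U\times[r]$ whose edges are the colorings $\chi\colon I(L)\to[r]$, with $L\in\cD'$, that force no element of $L$. Every $\varphi\in\Phi$ is independent in $H$. Each $L\in\cD'$ contributes at most $r^m$ edges. It contributes at least one, since its outer links are disjoint and can all be made non-monochromatic. Different links contribute different edges. Thus $|\cD'|\le e(H)\le r^m|\cD'|$, and the regularity of $U$ gives
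\[
\frac{e(H)}{v(H)}=\Omega(1/p),\qquad\Delta_1(H)=O(1/p),\qquad\Delta_\ell(H)=O(\log n)\quad(2\le\ell\le m).
\]
So Theorem \ref{thm:containers} applies with $\tau=p^{1/m}$ and $\epsilon=1/(2r^m)$. It yields
\[
\exp\big(O(p^{1/m}N\log n)\big)=\exp\big(o(N/\log n)\big)
\]
containers, each spanning fewer than $|\cD'|/2$ edges.

Let $G$ be a container that contains a member of $\Phi$. For $u\in U$, the list $G(u)=\{i:(u,i)\in G\}$ is nonempty. Let $\psi_G$ be the partial coloring that colors exactly those $u$ with $|G(u)|=1$, using the only color on the list. Every $\varphi\in\Phi$ contained in $G$ extends $\psi_G$.

Suppose that $\psi_G$ forces no element of some $L\in\cD'$. An outer link of $L$ that is not entirely colored by $\psi_G$ has an element with at least two colors on its list. Since the link has at least two elements, it can be colored from the lists so that it is not monochromatic. The outer links are disjoint, so we can do this for all such links at once. We obtain a coloring $\chi\subset G$ of $I(L)$ that blocks the same colors at the elements of $L$ as $\psi_G$ does. Hence $G$ spans an edge contributed by $L$.

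It follows that $\psi_G$ forces an element in at least half of the links of $\cD'$. By \eqref{eq:links}, it forces $\Omega(n)$ distinct integers. A set $X_G$ of $\Omega(n)$ of these is forced to a common color. The sets $X_G$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} for $a=b$]
Let $\theta>0$ be a small constant, and take $\beta$ from Lemma \ref{lem:symrigid}. Let $P$ be the probability that $Z$ satisfies the conclusions of Lemma \ref{lem:symprob}, that $Z\cup B$ is Ramsey, and that $Z$ is not $\beta$-rigid. It suffices to show that $P\le\delta/2$.

On this event $Z\setminus Y$ is not $\beta$-rigid, and in particular it has a proper coloring. By Lemma \ref{lem:symdet}, we have $t\ge1$ and $(L_1,\dotsc,L_t)\in\cK_t(Z\setminus Y)$. Sum over all tuples of pairwise disjoint links and apply \eqref{eq:remove} to each. This gives
\[
P\le\sum_{t=1}^T(2p)^{(b-1)t}\,\EE\Big[|\cK_t(Z)|\cdot\mathbf 1\{Z\text{ is not $\beta$-rigid}\}\Big].
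\]
We always have $|\cK_t(Z)|=O(n^t)$. By Lemmas \ref{lem:regular} and \ref{lem:symrigid}, the expectation is therefore at most $(\theta+o(1))n^t$. Since $p^{b-1}=O(1/n)$, we get $P\le O(\theta)+o(1)$, where the implicit constant does not depend on $\theta$. Choosing $\theta$ small completes the proof.
\end{proof}

\section{The asymmetric case}\label{sec:asym}

In this section, we prove Theorem \ref{thm:rigid} when $a>b$. We call $a$-APs \emph{long} and $b$-APs \emph{short}. By \eqref{eq:scales},
\begin{equation}\label{eq:asym}
np^{a-1}=o(1)\qquad\text{and}\qquad p^a=o(1/n).
\end{equation}
An integer can now be forced only to the color $1$. It is not forced exactly when one of the colors $2,\dotsc,s$ is not blocked at it.

As in \cite{Zohar}, we use that an element lying in no long progression can safely receive the color $1$. So a link in $\cL(B)$ matters only if it is covered by long progressions in $Z$. We will give such a link the color $1$, and repair each covering progression at one further point. These points behave like independent random integers. For this reason Lemma \ref{lem:tuples} yields rigidity directly, with no need for containers.

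\begin{definition}
A \emph{spider} consists of a link $L\in\cL(B)$, its \emph{body}, and pairwise disjoint long progressions $A_y\ni y$, one for each $y\in L$, its \emph{legs}. The \emph{tip} of the leg $A_y$ is the smallest element of $A_y\setminus\{y\}$. We write $V(\sigma)$ for the union of the legs of a spider $\sigma$, and we say that $\sigma$ lies in $Z$ if $V(\sigma)\subset Z$.
\end{definition}

There are $O(n^b)$ spiders, and each lies in $Z$ with probability $p^{a(b-1)}=\Theta(n^{-b})$. Hence the expected number of spiders in $Z$ is $O(1)$, and a.a.s.\ $Z$ contains no member of any given family of $O(n^{b-1})$ spiders.

\begin{lemma}[The probabilistic lemma]\label{lem:asymprob}
There is a constant $T$ such that the following hold with probability at least $1-\delta/2$.
\begin{enumerate}
\item $Z$ is disjoint from $B$ and from every short progression with at least two elements in $B$. No long progression in $Z\cup B$ meets both $Z$ and $B$.
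\item If $y,y'$ are distinct elements of a link in $\cL(B)$, and $A\ni y$ and $A'\ni y'$ are long progressions in $Z$, then $A\cap A'=\emptyset$.
\item If $\sigma$ is a spider in $Z$, then every long progression in $Z$ that meets $V(\sigma)$ is a leg of $\sigma$.
\item There are at most $T$ spiders in $Z$, and the sets $V(\sigma)$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A.a.s.\ $Z$ avoids the $O(1)$ integers that lie in $B$, or in a long or short progression with at least two elements in $B$. The expected number of long progressions with exactly one element in $B$ and all the others in $Z$ is $O(np^{a-1})=o(1)$.

(ii) There are $O(n)$ pairs $y,y'$, so it suffices to show that each fails with probability $o(1/n)$.

There are $O(n)$ pairs $(A,A')$ that share exactly one element $w$. Indeed, by symmetry we may assume that $w\ne y'$, and then $A$ leaves $O(1)$ choices for $A'$. These pairs contribute $O(np^{2a-1})$, which is $o(1/n)$ by \eqref{eq:asym}.

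Suppose now that $A$ and $A'$, which may be equal, share two elements $u\ne u'$. We argue as in \cite[Section 6]{Zohar}. We have
\[
y=u+\lambda(u'-u)\qquad\text{and}\qquad y'=u+\lambda'(u'-u),
\]
where $\lambda$ and $\lambda'$ belong to a finite set of rationals that depends only on $a$. Since $y\neq y'$, we have $\lambda\ne\lambda'$, so these equations determine $u$ and $u'$. Hence there are $O(1)$ such pairs $(A,A')$, and they contribute $O(p^a)=o(1/n)$.

(iii) Condition on a given spider $\sigma$ lying in $Z$. The expected number of long progressions in $Z$ that meet $V(\sigma)$ but are not contained in it is $O(np^{a-1}+p)=o(1)$. So a.a.s.\ no spider in $Z$ has such a progression.

Suppose that $A\subset V(\sigma)$ is a long progression and is not a leg. There are only $b-1<a$ legs, so $A$ has two elements in some leg $A_y$. It also has an element $w$ in another leg $A_{y'}$. By (ii), we may assume that $w\ne y'$. We can choose the body and $A_y$ in $O(n^2)$ ways, then $A$ and $A_{y'}$ in $O(1)$ ways, and then the other legs in $O(n^{b-3})$ ways. This gives $O(n^{b-1})$ spiders, and a.a.s.\ none of them lies in $Z$.

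(iv) By Markov's inequality, we can choose $T$ so that there are at most $T$ spiders in $Z$ with probability at least $1-\delta/4$.

Let $\sigma$ and $\sigma'$ be distinct intersecting spiders in $Z$, with bodies $L$ and $L'$. By (iii), we may assume that every leg of $\sigma'$ is either a leg of $\sigma$ or disjoint from $V(\sigma)$. In particular $L'$ meets $V(\sigma)$, so by \eqref{eq:links} there are $O(1)$ choices for $L'$ given $\sigma$. For each $j\ge1$, the expected number of such pairs in which $\sigma'$ has exactly $j$ legs outside $V(\sigma)$ is thus $O((np^a)^j)=o(1)$.

In the remaining case, the two spiders have the same legs and $L\neq L'$. Every leg contains exactly one element of each body, so some leg $A$ contains distinct elements $y\in L$ and $y'\in L'$. Choose $L$ and one leg other than $A$ in $O(n^2)$ ways. That leg meets $L'$, so there are then $O(1)$ choices for $L'$, and hence for $A$. The other legs can be chosen in $O(n^{b-3})$ ways. Again we have $O(n^{b-1})$ spiders, and a.a.s.\ none of them lies in $Z$.
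\end{proof}

We fix this $T$. From now on, implicit constants may depend on it.

\begin{lemma}[The deterministic lemma]\label{lem:asymdet}
Suppose that $Z$ satisfies \textup{(i)--(iv)} of Lemma \ref{lem:asymprob}. Let $Y$ be the union of the sets $V(\sigma)$ over the spiders in $Z$, let $R$ be the set of their tips, and let $U=Z\setminus Y$. Suppose that no short progression in $U\cup R$ has two or more elements in $R$, and that some proper coloring $\varphi$ of $U$ forces no element of $R$. Then $Z\cup B$ is not Ramsey.
\end{lemma}

\begin{proof}
Let $Q$ be the union of the long progressions in $Z$, and note that $R\subset Q$. Color $B$ properly with the colors $1$ and $2$, and keep $\varphi$ on $U\cap Q$. Give each tip a color from $\{2,\dotsc,s\}$ that $\varphi$ does not block there. Give all other elements of $Z$ the color $1$. Each minor color class is contained in the corresponding class of $\varphi$, so only the major colors need to be checked.

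By (i) and (iii), a long progression in $Z\cup B$ lies in $B$, lies in $U\cap Q$, or is a leg of a spider. In the first two cases it is properly colored, and in the third it contains a tip. So no long progression has color $1$.

Suppose that a short progression $E$ has a color $i\in\{2,\dotsc,s\}$. Then $E\subset B\cup R\cup(U\cap Q)$ and $E\not\subset B$. If $E$ meets $B$, then by (i) the set $E\setminus B$ is a link in $\cL(B)$, and it lies in $Q$. By (ii), it is the body of a spider in $Z$. By (iv), it is then contained in $Y\setminus R$, where everything has color $1$. This is a contradiction.

Hence $E\subset R\cup(U\cap Q)$. It contains at most one tip by assumption, and at least one because $\varphi$ is proper. But then $\varphi$ blocks the color $i$ at that tip, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} for $a>b$]
Let $\theta>0$ be a small constant, and put $\beta=\theta/(2bT)$. For $U\subset[n]$ and $1\le m\le bT$, define two sets of tuples $(z_1,\dotsc,z_m)\in[n]^m$.
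\begin{itemize}[nosep]
\item $\cK_m(U)$ consists of the tuples such that every proper coloring of $U$ forces some $z_i$.
\item $\cJ_m(U)$ consists of the tuples with distinct entries such that some short progression in $U\cup\{z_1,\dotsc,z_m\}$ contains at least two of the $z_i$.
\end{itemize}

Suppose that $|\cK_m(U)|\ge\theta n^m$. Lemma \ref{lem:tuples}, with $\Gamma=[n]$, gives at most $mn^{m-1}$ sets of size at least $\beta n$ such that every proper coloring of $U$ forces all elements of one of them. They are all forced to the color $1$, so $U$ is $\beta$-rigid. Therefore
\begin{equation}\label{eq:K}
|\cK_m(U)|<\theta n^m\qquad\text{whenever $U$ is not $\beta$-rigid.}
\end{equation}

A progression as in the definition of $\cJ_m(U)$ contains two entries $z_i,z_j$ and a third element, which lies in $U$ or is another entry. That element and $z_i$ leave $O(1)$ choices for $z_j$. So $|\cJ_m(U)|=O((|U|+1)n^{m-1})$, and
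\begin{equation}\label{eq:J}
\EE|\cJ_m(Z)|=o(n^m).
\end{equation}

Let $P$ be the probability that $Z$ satisfies the conclusions of Lemma \ref{lem:asymprob}, that $Z\cup B$ is Ramsey, and that $Z$ is not $\beta$-rigid. It suffices to show that $P\le\delta/2$. On this event, let $\sigma_1,\dotsc,\sigma_t$ be the spiders in $Z$, and define $Y$ and $U$ as in Lemma \ref{lem:asymdet}. List the $m=(b-1)t$ tips spider by spider, following the increasing order of each body. The set $U$ is not $\beta$-rigid, and in particular it has a proper coloring. By Lemma \ref{lem:asymdet}, we have $t\ge1$, and the tuple of tips lies in $\cK_m(U)\cup\cJ_m(U)$.

A given tuple of tips arises from only $O(n^t)$ tuples of spiders. Indeed, once the $t$ bodies are chosen, two distinct elements of every leg are known. Sum over all tuples of pairwise disjoint spiders and apply \eqref{eq:remove} to each. Writing $m=(b-1)t$, we get
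\[
P\le\sum_{t=1}^T(2p)^{a(b-1)t}\cdot O(n^t)\cdot\EE\Big[|\cK_m(Z)\cup\cJ_m(Z)|\cdot\mathbf 1\{Z\text{ is not $\beta$-rigid}\}\Big].
\]
By \eqref{eq:scales}, \eqref{eq:K} and \eqref{eq:J}, it follows that
\[
P\le\sum_{t=1}^TO(n^{-bt}\cdot n^t)\,(\theta+o(1))\,n^{(b-1)t}=O(\theta)+o(1),
\]
where the implicit constant does not depend on $\theta$. Choosing $\theta$ small completes the proof of Theorem \ref{thm:rigid}, and with it that of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D. Achlioptas and E. Friedgut, \emph{A sharp threshold for $k$-colorability}, Random Structures Algorithms \textbf{14} (1999), 63--70.

\bibitem{AP} E. Aigner-Horev and Y. Person, \emph{An asymmetric random Rado theorem: 1-statement}, arXiv:1906.05614.

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

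\bibitem{Carenini} G. Carenini, \emph{A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture}, ECCC Report TR26-229 (2026).

\bibitem{Fri99} E. Friedgut, \emph{Sharp thresholds of graph properties, and the $k$-SAT problem}, with an appendix by J. Bourgain, J. Amer. Math. Soc. \textbf{12} (1999), 1017--1054.

\bibitem{Fri05} E. Friedgut, \emph{Hunting for sharp thresholds}, Random Structures Algorithms \textbf{26} (2005), 37--51.

\bibitem{FHPS} E. Friedgut, H. H\`an, Y. Person and M. Schacht, \emph{A sharp threshold for van der Waerden's theorem in random subsets}, Discrete Analysis 2016:7, 19 pp.

\bibitem{FKSS} E. Friedgut, E. Kuperwasser, W. Samotij and M. Schacht, \emph{Sharp thresholds for Ramsey properties}, arXiv:2207.13982.

\bibitem{HHK} R. Hancock, J. Hyde and M. Kupperschmitt, \emph{Sharp asymmetric vertex-Ramsey properties of graphs}, arXiv:2610.32677.

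\bibitem{HT} R. Hancock and A. Treglown, \emph{An asymmetric random Rado theorem for single equations: the 0-statement}, Random Structures Algorithms \textbf{60} (2022), 529--550.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean functions}, Cambridge University Press, 2014.

\bibitem{OpenAI} OpenAI, \emph{A limiting satisfiability threshold for every fixed clause size}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{RR95} V. R\"odl and A. Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

\bibitem{RR97} V. R\"odl and A. Ruci\'nski, \emph{Rado partition theorem for random subsets of integers}, Proc. London Math. Soc. \textbf{74} (1997), 481--502.

\bibitem{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

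\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\bibitem{VDW} B. L. van der Waerden, \emph{Beweis einer Baudetschen Vermutung}, Nieuw Arch. Wisk. \textbf{15} (1927), 212--216.

\bibitem{Var} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. \textbf{34} (1959), 358--360.

\bibitem{Zohar} O. Zohar, \emph{Random Van der Waerden Theorem}, arXiv:2006.05412.

\end{thebibliography}
\end{document}
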